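\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\Z}{\mathbb{Z}}

\title{The 61-stem and the 14-skeleton of real projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Wang and Xu that the 2-primary $\pi_{61}$ vanishes rests on three Adams differentials. We give short proofs of two of them. One is $d_3(D_3)=B_3$, which occupies most of their paper. We obtain it from a single homotopy class of $RP^{14}$.

We fall short of the full theorem. We prove that $\pi_{61}$ has order at most 2, and that it vanishes exactly when $\eta\kappa\theta_{4.5}$ is divisible by 2. We have no new proof of this last relation. We also show that a lemma in the original argument for it is incorrect.
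\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Milnor's discovery of exotic 7-spheres, one has wanted to know which spheres carry only one smooth structure. For $n\geq5$, Kervaire and Milnor \cite{KM2} turned this into a question about the stable stem $\pi_n$ and the Kervaire invariant. In dimension 61, no exotic sphere bounds a parallelizable manifold, because $\theta_5$ exists \cite{BJM}. The cokernel of $J$ in this dimension is zero at odd primes \cite{Rav}. The group of homotopy 61-spheres is therefore the 2-primary group $\pi_{61}$, and the main theorem of Wang and Xu \cite{WX} is that this group is zero.

From now on all spectra are completed at 2. Isaksen's computation \cite{Isa,Isa2} leaves four possible survivors in the 61-stem of the Adams spectral sequence:
$$D_3,\quad h_1B_3,\quad gz,\quad A'.$$
Let $\theta\in\pi_{45}$ be any class such that $\eta\theta$ is detected by $B_1$. The class $\theta_{4.5}$ of \cite{Isa} is an example. We prove the following.

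\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item There is an Adams differential $d_3(D_3)=B_3$.
\item The product $\eta\kb^3$ is zero, so $gz$ does not survive.
\item The group $\pi_{61}$ has order at most $2$. It is zero if and only if $\eta\kappa\theta\in2\pi_{60}$.
\end{enumerate}
\end{thm}

This is weaker than $\pi_{61}=0$. The missing statement $\eta\kappa\theta\in 2\pi_{60}$ is equivalent to $d_5(A')=h_1B_{21}$, and \emph{it is not proved in this paper}. It is asserted in \cite[Theorem 12.1]{WX}, but the argument there depends on a Toda bracket whose stated value is wrong; see Section 8. We do not suggest that the relation is false. The vanishing of $\pi_{61}$ also appears in the tables of Kochman and Mahowald \cite{KM}, which come from a different method.

We compare part (1) with earlier proofs. The original proof \cite[Sections 3--10]{WX} passes through seven Adams spectral sequences and many subquotients of $RP^{23}$. Gheorghe, Wang and Xu \cite{GWX} deduce the differential from a machine computation of the algebraic Novikov spectral sequence, using their theorem on the motivic cofiber of $\tau$; see also \cite{IWX}. Lin, Wang and Xu \cite{LWX} generate Adams differentials by machine in a range that contains these stems.

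Our proof is classical and takes place in $RP^{14}$. Besides known facts about the sphere, it uses three items from the table of $\Ext$ groups of $RP^\infty$ in \cite{WX2}. Two of its ideas come from \cite{WX}: placing $\theta$ on the 16-cell of $RP^\infty$, and the zigzag between $G[6]$ and $B_1[14]$, which appears in their Appendix II as motivation. The new point is that this zigzag can be made into the proof itself. The cells above dimension 17 and the Lambda algebra calculation of \cite[Lemma 10.4]{WX} are then unnecessary.

Our proof of part (2) begins as in \cite[Section 11]{WX}. It replaces the evaluation of a Toda bracket in $\pi_{41}$ by a parity argument in $\tmf$.

Section 2 lists the input and deduces part (3) from the other two. Section 3 proves part (1) from three steps, which are established in Sections 4, 5 and 6. Section 7 proves part (2). Section 8 concerns the remaining differential.

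\section{The stable homotopy groups of spheres}

\begin{notation}
We write $\Ext^s_n(X)$ for the Adams $E_2$-page of $X$ in stem $n$ and filtration $s$, and omit $X$ for the sphere. We write $F^s$ for the classes of Adams filtration at least $s$. A permanent cycle $e\in\Ext^s_n(X)$ \emph{represents} $\alpha\in F^s$ if the two have the same image in $E_\infty^s$. It \emph{detects} $\alpha$ if this image is nonzero. The class $\kb_2\in\pi_{44}$ is detected by $g_2$.

Let $P^n$ and $P^n_m$ be the suspension spectra of $RP^n$ and $RP^n/RP^{m-1}$, with cohomology generators $x^i$. As in \cite{WX}, the symbol $a[n]$ denotes the class $a$ on the $n$-cell in the algebraic Atiyah--Hirzebruch spectral sequence. The transfer $\tr:P^\infty\to S^0$ raises Adams filtration by one. In positive stems it is onto on homotopy \cite{KP} and on $\Ext$ \cite{Lin}.
\end{notation}

We use the following published computations.

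\smallskip
\noindent\textbf{(A) The $E_2$-page} \cite{Br2,Isa2}. The table gives a basis of $\Ext^s_n$ for $46\leq n\leq60$ and $s\leq6$. Groups not shown are zero.

\begin{center}
\begin{tabular}{c|lll}
$n$ & $s=4$ & $s=5$ & $s=6$\\ \hline
46 & & & $h_1h_5d_0$\\
47 & & $h_2g_2$ & $h_0h_2g_2$\\
48 & $h_3c_2$ & $h_5e_0$ & $h_0h_5e_0$\\
49 & & $h_5f_0$ & $h_0h_5f_0$\\50 & $h_5c_1$ & & $C$\\
51 & & $h_3g_2$ & $h_0h_3g_2$\\
52 & & $D_1$ & $h_1h_3g_2$\\
53 & & $h_2h_5c_1$ & \\
54 & & & $G$\\
58 & & & $D_2$
\end{tabular}
\end{center}

The products $h_0^3g_2$, $h_1^2g_2$, $h_0D_1$ and $ge_1$ are zero. The products $h_2C$ and $h_0D_2$ are not. The group $\Ext^6_{45}$ is generated by $h_0h_5d_0$, and $\Ext^7_{46}$ by $B_1=\langle h_1,h_0^3,g_2\rangle$. We have $d_0B_1=h_1B_{21}$. The only nonzero class in stem 61 with $s\leq5$ is $D_3$, in filtration 4.

\smallskip
\noindent\textbf{(B) Stems below 60} \cite{BMT,Br1,Isa,Isa2,IX}.
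\begin{itemize}
\item The classes $h_3c_2$, $h_5e_0$, $h_5f_0$ and $D_1$ support nonzero $d_2$ differentials. Also $d_3(e_1)=h_1t$, $d_3(Q_2)=gt$, $d_4(h_3h_5)=h_0x$ and $d_4(h_0h_3h_5)=h_0^2x$.
\item All classes in stem 45 with $s\leq5$ are permanent cycles. The classes $h_1h_5d_0$, $B_1$, $h_1B_1$ and $h_1h_3g_2$ survive. In stem 47, $E_\infty$ is zero in filtrations 6 and 7.
\item We have $2\pi_{46}=0$ and $2\pi_{52}=0$. The class $h_0^2g_2$ detects $\sigma^2\theta_4$, and $z$ detects $\eta\kb^2$.
\item The group $\pi_{41}$ is generated by $\eta\pi_{40}$ and a class that is nonzero in $\pi_{41}ko$.
\item Let $c$ be the fiber of the unit of the connective image of $J$ spectrum. Then $\pi_*c$ is a summand of $\pi_*$ containing $\kb$, and $\pi_{55}c=\pi_{56}c=0$. The group $\pi_{58}c$ is $\Z/2$, detected by $h_1Q_2$, and its complement in $\pi_{58}$ is generated by a multiple of $\eta$.
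\end{itemize}

\smallskip
\noindent\textbf{(C) Stems 60 and 61} \cite{Isa2}, as recorded in \cite[Section 2]{WX}. After the differentials known before \cite{WX}, the remaining classes are as follows, with filtrations in parentheses.
\begin{align*}
\text{stem }60:&\quad B_3\ (7),\quad h_1B_{21}\ (11),\quad g^3\ (12),\quad d_0^2l\ (15);\\
\text{stem }61:&\quad D_3\ (4),\quad A'\ (6),\quad h_1B_3\ (8),\quad gz\ (14).
\end{align*}
The class $A'$ is not a boundary, since $h_5^2$ is a permanent cycle \cite{BJM}.

\smallskip
\noindent\textbf{(D) The $E_2$-page of $P^\infty$} \cite{WX2}. These are purely algebraic data. The first two items are also quoted in Sections 3 and 14 of \cite{WX}.
\begin{enumerate}
\item The transfer takes $G[6]\in\Ext^6_{60}(P^\infty)$ to $B_3$.
\item The class $B_1[14]$ supports a nonzero algebraic Atiyah--Hirzebruch differential, with target $h_5i[5]$. Hence no class in $\Ext^7_{60}(P^{14})$ projects to $B_1$ on the top cell.
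\item The total dimension of $\Ext^*_{14}(P^\infty)$ is five.
\end{enumerate}

\smallskip
\noindent\textbf{(E) Topological modular forms} \cite{BR}. The group $\pi_{36}\tmf$ has no torsion, and $\pi_{38}\tmf=0$. The torsion in $\pi_{40}\tmf$ is $\Z/4$, generated by $\kb^2$. In $\pi_*\tmf$, the class $\eta\kb^2$ is nonzero and $\kb^3$ has order 4.

\smallskip
We also use Moss's convergence theorem \cite[Theorem 1.2]{Mos}, which applies to maps between finite spectra.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Part (1) is Theorem \ref{d3}, and it implies $d_3(h_1D_3)=h_1B_3$. Part (2) is Theorem \ref{rel}. By (C), only $A'$ can survive in stem 61.

By (C) and (E), $F^{12}\pi_{60}$ is $\Z/4$, generated by $\kb^3$. So $g^3$ and $d_0^2l$ are not boundaries. The only possible target for $A'$ is then $h_1B_{21}$, and $A'$ is the only class that can hit it. Thus $\pi_{61}=0$ if and only if $h_1B_{21}$ is a boundary.

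The class $h_1B_{21}=d_0B_1$ represents $\eta\kappa\theta$, which is killed by 2. Therefore $\pi_{60}$ is generated by $\kb^3$ and $\eta\kappa\theta$, and $2\pi_{60}=\{0,2\kb^3\}$. It follows that $\eta\kappa\theta$ lies in $F^{12}$ exactly when it lies in $2\pi_{60}$.
\end{proof}

The description of $\pi_{60}$ in this proof used only part (1). We record it for Section 7.

\begin{cor}\label{pi60}
The group $\pi_{60}$ is generated by $\kb^3$ and $\eta\kappa\theta$.
\end{cor}

\section{Intuition and the proof of the differential $d_3(D_3)=B_3$}

\begin{thm}\label{d3}
In the Adams spectral sequence of the sphere, $d_3(D_3)=B_3$.
\end{thm}

The 16-cell of $P^\infty$ is attached to the 15-cell by $2$ and to the 14-cell by $\eta$. Multiply its attaching map by $\theta$, and remove the part on the 15-cell by subtracting an even class. What remains is a class $\zeta\in\pi_{60}(P^{14})$ whose transfer is even and whose top component is $\eta\theta$. Since $B_1[14]$ is not an algebraic cycle, $\zeta$ has lower filtration than $\eta\theta$. After two small corrections, the only class that can detect it is $G[6]$.
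$$\xymatrix@R=8pt{
S^{14} & P^{14}\ar[l]_-{p}\ar[r]^-{\tr} & S^0\\
\eta\theta & \zeta\ar@{|->}[l]\ar@{|->}[r] & \tr(\zeta)\in F^8\\
 & G[6]\ar@{|->}[r] & B_3}$$

By James periodicity, the bottom cells of $P_8^{14}$ and $P_{12}^{14}$ split off. Fix retractions
$$r_8:P_8^{14}\to S^8,\qquad r_{12}:P_{12}^{14}\to S^{12}.$$
Let $q$ and $p$ be the projections to $P_{13}^{14}$ and $S^{14}$. We apply these four maps to classes on $P^{14}$ through the quotient maps. The pair $(r_{12},q)$ is an equivalence $P_{12}^{14}\simeq S^{12}\vee P_{13}^{14}$.

The proof has three steps.
\begin{enumerate}
\item \textbf{Step 1} (Proposition \ref{theta}). One can choose $\theta$ so that $\nu\theta\in F^7$.
\item \textbf{Step 2} (Proposition \ref{zeta}). There is a class $\zeta\in\pi_{60}(P^{14})$ such that
\begin{enumerate}
\item $\tr(\zeta)\in F^8$;
\item $p(\zeta)$ is detected by $B_1$;
\item $q(\zeta)$, $r_{12}(\zeta)$ and $r_8(\zeta)$ lie in $F^7$.
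\end{enumerate}
\item \textbf{Step 3} (Proposition \ref{detect}). A class satisfying (c) either lies in $F^7$ or is detected by $G[6]$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{d3}]
Take $\zeta$ from Step 2. If $\zeta$ were in $F^7$, a class in $\Ext^7_{60}(P^{14})$ representing it would project to $B_1$, contrary to (D2). So $G[6]$ detects $\zeta$, by Step 3.

By (D1), $B_3$ represents $\tr(\zeta)$. This class lies in $F^8$, so $B_3$ is a boundary. By (A), the only possible source is $D_3$.
\end{proof}

\section{The 45-stem}

The hidden $\eta$- and $\nu$-extensions on $h_4^3$ are known \cite{BJM,Isa}. We need to control both products on one homotopy class. This follows by running the usual bracket argument for the two at once.

\begin{prop}\label{theta}
There is a class $\theta\in\pi_{45}$ such that $\eta\theta$ is detected by $B_1$ and $\nu\theta\in F^7$.
\end{prop}

\begin{proof}
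Regard $(\eta,\nu)$ as a map $S^1\vee S^3\to S^0$, and consider
$$T=\langle2,\sigma^2\theta_4,(\eta,\nu)\rangle\subseteq\pi_{46}\oplus\pi_{48}.$$
Its indeterminacy is $2(\pi_{46}\oplus\pi_{48})+\pi_{45}\cdot(\eta,\nu)$. It contains
$$\theta_4\langle2,\sigma^2,(\eta,\nu)\rangle=\langle\theta_4,2,\sigma^2\rangle\cdot(\eta,\nu),$$
so it is equal to its indeterminacy.

The Massey product $\langle h_0,h_0^2g_2,(h_1,h_2)\rangle$ is defined on the $E_2$-page, since $h_0^3g_2=0$ and $h_0^2h_2g_2=h_1^3g_2=0$. It lies in filtration 7. We compute its first component from the Jacobi identity
$$\langle h_0,h_0^2g_2,h_1\rangle=\langle h_1,h_0,h_0^2g_2\rangle+\langle h_0^2g_2,h_1,h_0\rangle .$$
By (A), these three brackets have no indeterminacy. The first on the right is $B_1$. The second is $h_0g_2\langle h_0,h_1,h_0\rangle=h_0h_1^2g_2=0$.

A crossing differential would start in stem 45, 46 or 48, in filtration at most 5, and end in filtration at least 8. By (A) and (B) there is none. Moss's theorem therefore gives an element
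$$(\eta\theta+2\alpha,\ \nu\theta+2\alpha')\in T$$
whose first entry is detected by $B_1$ and whose second entry lies in $F^7$. Finally, $2\alpha=0$ by (B), and $2\alpha'\in F^7$ because $\pi_{48}=F^6$.
\end{proof}

The two corrections in Step 2 involve $\kb_2$. The next lemma controls them.

\begin{lem}\label{kb2}
We have $\eta^2\kb_2\in F^8$ and $\kb_2\cdot\pi_{16}\subseteq F^8$.
\end{lem}

\begin{proof}
Since $h_1^2g_2=0$, we have $\eta^2\kb_2\in F^7$. By (B), $2\nu\kb_2\in F^8$, and so $\eta^3\kb_2=4\nu\kb_2\in F^9$. As $h_1B_1$ survives, $B_1$ cannot detect $\eta^2\kb_2$.

The group $\pi_{16}$ is generated by a class of filtration 7 and a class $\eta_4\in\langle\eta,2,\sigma^2\rangle$. Only the second needs an argument. Let $M$ be the mod 2 Moore spectrum. Then $\eta_4\kb_2$ is the image of a class in $\pi_{59}M$ under an extension $\Sigma M\to S^0$ of $\eta$, and this extension raises filtration. By (A), $\Ext^s_{59}(M)=0$ for $s\leq6$, because $h_0D_2\neq0$. Hence $\eta_4\kb_2\in F^8$.
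\end{proof}

\section{The cells of $P^\infty$ in dimensions 15, 16 and 17}

This section establishes Step 2.

\begin{prop}\label{zeta}
There is a class $\zeta\in\pi_{60}(P^{14})$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{prop}

We deduce it from two lemmas, which are proved afterwards. Let $i:S^{13}\to P_{13}^{14}$ be the inclusion.

\begin{lem}\label{w}
There is a class $w\in\pi_{15}(P_8^{14})$ with the following properties.
\begin{enumerate}
\item We have $p(w)=\eta$, and $r_8(w)$ is an odd multiple of $\sigma$.
\item For every $\alpha\in\pi_{45}$, the product $\alpha w$ lifts to a class $\zeta(\alpha)\in\pi_{60}(P^{14})$ whose transfer lies in $2\pi_{60}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{u}
There is a class $u\in\pi_{16}(P^{14})$ with $q(u)\equiv i\nu$ modulo $F^2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{zeta}]
The spectrum $P_{13}^{14}$ is a mod 2 Moore spectrum. By (A), its $E_2$-page in stem 60 and filtration at most 6 is spanned by $h_2g_2[13]$ and $h_1h_5d_0[14]$, in filtrations 5 and 6. Since $h_1h_5d_0$ survives in the sphere, we obtain:

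\smallskip
$(*)$ If $\beta\in\pi_{60}(P_{13}^{14})$ and $p(\beta)\in F^7$, then $\beta$ or $\beta+i\nu\kb_2$ lies in $F^7$. If also $\beta\in F^6$, then $\beta\in F^7$.
\smallskip

With $\theta$ as in Proposition \ref{theta}, put
$$\zeta=\zeta(\theta)+m\,\kb_2u+m'\,\zeta(\eta\kb_2),\qquad m,m'\in\{0,1\}.$$
Since $\pi_{60}=F^7$, we have $2\pi_{60}\subseteq F^8$. Also $\tr(\kb_2u)\in\kb_2\pi_{16}\subseteq F^8$. This gives (a).

The class $p(\zeta)$ is $\eta\theta$ plus a multiple of $\eta^2\kb_2$, so (b) follows from Lemma \ref{kb2}.

Since $\pi_4=0$ and $\eta\nu=0$, the class $r_{12}(\zeta)$ is a multiple of $\nu\theta$. It therefore lies in $F^7$.

All of this holds for any $m$ and $m'$. By $(*)$, we have $q(\kb_2u)\equiv i\nu\kb_2$ modulo $F^7$, and $q(\zeta(\eta\kb_2))=\eta\kb_2\,q(w)\in F^7$. Using $(*)$ once more, choose $m$ so that $q(\zeta)\in F^7$ for both values of $m'$.

Finally, $\pi_{52}/F^7$ is $\Z/2$, generated by $\eta\sigma\kb_2=r_8(\zeta(\eta\kb_2))$. Choose $m'$ so that $r_8(\zeta)\in F^7$.
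\end{proof}

Both lemmas rest on a description of the 15-cell. The top cell of $P^7$ splits off; let $\iota:S^7\to P^7$ be a splitting. Put $K=S^7\cup_{2\sigma}e^{15}$.

\begin{lem}\label{k}
There is a map $k:K\to P^{15}$ that takes $S^7$ into $P^7$ and has degree one on the top cell.
\end{lem}

\begin{proof}
The classes $1[15]$, $h_0\cdot1[15]$ and $h_0^2\cdot1[15]$ of $\Ext(P^\infty)$ transfer to $h_4$, $h_0h_4$ and $h_0^2h_4$. So all three support nonzero Adams differentials. By (D3), $\pi_{14}(P^\infty)$ has order at most 4. The transfer maps it onto $\pi_{14}=(\Z/2)^2$, and is therefore an isomorphism. In particular, $2\sigma\iota=0$ in $\pi_{14}(P^{15})=\pi_{14}(P^\infty)$, and $\iota$ extends over $K$.

Let $d$ be the degree of this extension on the top cell, and let $b$ be the attaching map of the 15-cell. Then $2\sigma\iota=db$ in $\pi_{14}(P^{14})$. We have $2b=0$, because the 16-cell is attached with degree 2.

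On the other hand, $2\sigma\iota$ is represented by $h_0h_3\iota\in\Ext^2_{14}(P^{14})$. This class is nonzero, since it transfers to $h_0h_3^2$. It is not a boundary, since $\Ext^0_{15}(P^{14})=0$. So $d$ is odd, and we divide the extension by $d$.
\end{proof}

The composite $K\to P^{15}\to P_8^{15}$ factors through a map $s:S^{15}\to P_8^{15}$ of degree one. This gives a splitting $P_8^{15}\simeq P_8^{14}\vee S^{15}$.

\begin{proof}[Proof of Lemma \ref{w}]
Let $a\in\pi_{15}(P^{15})$ be the attaching map of the 16-cell, with degree 2 on the top cell. Then $w=a-2s$ lies in the summand $\pi_{15}(P_8^{14})$. Part (1) follows from $Sq^2x^{14}=x^{16}=Sq^8x^8$.

Since $2\pi_{52}=0$, any $\alpha\in\pi_{45}$ lifts from the top cell to a class $\tilde\alpha\in\pi_{60}(K)$. The class $\alpha a-2k\tilde\alpha$ is zero on the 15-cell, so it comes from a class $\zeta(\alpha)\in\pi_{60}(P^{14})$. Its image in $P_8^{14}$ is $\alpha w$. As $a$ is null in $P^\infty$,
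$$\tr(\zeta(\alpha))=-2\,\tr(k\tilde\alpha)\in2\pi_{60}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{u}]
The 17-cell is attached with degree zero to the 16-cell, so its attaching map comes from a class $a'\in\pi_{16}(P^{15})$. We have $Sq^2x^{15}=x^{17}=Sq^4x^{13}$. The first equation says that $a'$ is $\eta$ on the 15-cell. Lift $\eta$ from the top cell of $K$ to $\tilde\eta\in\pi_{16}(K)$. Then $a'-k\tilde\eta$ comes from a class $u\in\pi_{16}(P^{14})$.

In $P_{13}^{15}$, the functional operation $Sq^4$ on $x^{13}$ is nonzero for $a'$, by the second equation. It is zero for $k\tilde\eta=s\eta$. Hence $q(u)$ is detected by $h_2[13]$, the only nonzero class in $\Ext^1_{16}(P_{13}^{14})$.
\end{proof}

\section{The Adams spectral sequence of $P^{14}$}

This section establishes Step 3.

\begin{prop}\label{detect}
Let $\zeta\in\pi_{60}(P^{14})$. Suppose that $r_8(\zeta)$ and the image of $\zeta$ in $P_{12}^{14}$ lie in $F^7$. Then either $\zeta\in F^7$, or $\zeta$ is detected by $G[6]$.
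\end{prop}

\begin{proof}
Suppose $\zeta$ is detected by $e\in\Ext^s_{60}(P^{14})$ with $s\leq6$. Let $n$ be least such that $e$ comes from $P^n$, and let $y\in\Ext^s_{60-n}$ be the top component of a preimage. The image of $e$ in $\Ext(P_n^{14})$ is $y[n]$, and it is nonzero by exactness. We go through the table in (A).

\smallskip
\emph{The cases $n=12,13,14$.} The image of $e$ in $\Ext(P_{12}^{14})$ is nonzero. By hypothesis, it must be an Adams boundary. The only class in stem 61 of $S^{12}\vee P_{13}^{14}$ with filtration at most 4 is $h_3c_2[13]$. Its $d_2$ is $h_0h_2g_2[13]=0$. So there are no nonzero boundaries in filtration at most 6.

\smallskip
\emph{The case $n=11$.} The 12-cell kills $h_0h_5f_0[11]$, so $y=h_5f_0$. The class $h_5f_0[11]$ is not an Adams boundary in $P_{11}^{14}$, since stem 61 is zero there in filtration at most 3. So the image of $\zeta$ in $P_{11}^{14}$ has filtration exactly 5. This contradicts Lemma \ref{eleven} below.

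\smallskip
\emph{The case $n=10$.} Here $y$ is $h_5c_1$ or $C$. Use the map $P^{10}\to\mathbb{C}P^5/\mathbb{C}P^2$, which has odd degree on the top cell. In the target, the 8-cell and the 10-cell are joined to the 6-cell by $Sq^2$ and $Sq^4$, and are not joined to each other. So $h_2y$ must lie in $h_1\Ext^s_{52}$. By (A), this group is zero and $h_2y$ is not.

\smallskip
\emph{The case $n=9$.} The 10-cell kills $h_0h_3g_2[9]$, so $y=h_3g_2$. Since $Sq^2x^7=x^9$, the product $h_1y$ must lie in $h_0\Ext^5_{52}$. But $h_1h_3g_2\neq0$ and $h_0D_1=0$.

\smallskip
\emph{The case $n=8$.} The class $y=r_8(e)$ represents $r_8(\zeta)\in F^7$, so it is an Adams boundary. But stem 53 has no classes in filtration at most 4.

\smallskip
\emph{The case $n=7$.} Here $y=h_2h_5c_1$. In $P_7^{11}$, the only nonzero square $Sq^j$ with $j>0$ that ends on the top cell is $Sq^4x^7=x^{11}$. So $h_5c_1[11]$ kills $y[7]$.

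\smallskip
\emph{The cases $n\leq5$.} The only candidate is $D_2[2]$. It is not a cycle, since $h_0D_2\neq0$.

\smallskip
We conclude that $n=6$ and $e=G[6]$.
\end{proof}

\begin{lem}\label{eleven}
If a class $\beta\in\pi_{60}(P_{11}^{14})$ maps into $F^7\pi_{60}(P_{12}^{14})$, then $\beta\in F^6$.
\end{lem}

\begin{proof}
Write $X\to Y\to Z$ for $S^{11}\to P_{11}^{14}\to P_{12}^{14}$. The canonical Adams towers give cofiber sequences $X_j\to Y_j\to Z_j$. Lift the image of $\beta$ to $\beta_7\in\pi_{60}(Z_7)$. The connecting map is zero in homology, so $\partial\beta_7$ lifts to a class $v\in\pi_{59}(X_8)$. This class vanishes in $\pi_{59}(X_0)$.

Suppose $v$ is nonzero in $X_6$. Then for some $j\leq5$ it is nonzero in $X_{j+1}$ and zero in $X_j$. Its image in $X_{j+1}$ is therefore the boundary of a class in $E_1^j(X)$. Since $v$ comes from $X_8$ and $j+3\leq8$, this gives a nonzero $d_2$-cycle in $\Ext^j_{49}$. There is no such class, because $d_2(h_5f_0)\neq0$.

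So the image of $\beta_7$ in $Z_6$ lifts to $Y_6$. The resulting class in $F^6\pi_{60}(Y)$ differs from $\beta$ by an element of $\pi_{60}(S^{11})=\pi_{49}$, and $\pi_{49}=F^6$.
\end{proof}

\section{A homotopy relation}

\begin{thm}\label{rel}
We have $\eta\kb^3=0$. Consequently $gz$, which represents this product, is a boundary.
\end{thm}

The reduction in the following lemma is that of \cite[Section 11]{WX}. We include its proof after that of the theorem. Let $\{t\}\in\pi_{36}$ be the class detected by $t$.

\begin{lem}\label{red}
Either $\eta\kb^3=0$, or $\eta\kb^3=v\kb$ for some $v\in\langle\nu,\eta,\{t\}\rangle\subseteq\pi_{41}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{rel}]
Take $v$ as in the lemma. By (E), $\{t\}$ maps to zero in $\tmf$. So $v$ maps into $\nu\cdot\pi_{38}\tmf=0$. In particular, $v$ maps to zero in $ko$, and (B) gives $v=\eta v'$ with $v'\in\pi_{40}$. Since $\eta\kb^2\neq0$ in $\tmf$, the image of $v'$ is $0$ or $2\kb^2$. Thus $2v'$ maps to zero.

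By Corollary \ref{pi60}, we can write
$$v'\kb=m\kb^3+m'\eta\kappa\theta.$$
Doubling this equation and mapping it to $\tmf$ shows that $m$ is even. Since $2\eta=0$ and $\eta^2\kappa=0$, we get $v\kb=\eta v'\kb=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{red}]
We have $\kb\in\langle\kappa,2,\eta,\nu\rangle$ \cite{MT2}. That is, $\kb$ is a composite
$$S^{20}\longrightarrow S^{14}\cup_2e^{15}\cup_\eta e^{17}\longrightarrow S^0,$$
in which the first map is $\nu$ on the top cell. Multiply the second map by $\eta\kb^2\in\pi_{41}c$. Since $\pi_{55}c=\pi_{56}c=0$, the result factors through the top cell. Hence $\eta\kb^3=\nu y$ for some $y\in\pi_{58}c$. We may assume $y\neq0$, so that $h_1Q_2$ detects $y$.

The products $\eta\{t\}$ and $\{t\}\kb$ are zero. On the $E_4$-page,
$$\langle h_1,t,g\rangle=h_1Q_2+e_1g=h_1Q_2,$$
with no indeterminacy. There are no crossing differentials. Indeed, stem 57 is zero below filtration 7, and the two classes in stem 38 below filtration 4 have targets in filtrations 6 and 7. By Moss's theorem, $\langle\eta,\{t\},\kb\rangle$ contains a class detected by $h_1Q_2$. By (B), this class differs from $y$ by a multiple of $\eta$. Therefore
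$$\nu y\in\nu\langle\eta,\{t\},\kb\rangle=\langle\nu,\eta,\{t\}\rangle\kb.\qedhere$$
\end{proof}

\section{Another homotopy relation and the differential on $A'$}

To pass from Theorem \ref{main} to $\pi_{61}=0$, one needs $\eta\kappa\theta\in2\pi_{60}$. We explain why we cannot take over the argument of \cite[Section 12]{WX}.

Let $\mu\in\pi_9$ be detected by $Ph_1$, and let $\rho\in\langle8,2\sigma,\sigma\rangle$. Then $\pi_{15}=\Z/32\oplus\Z/2$, generated by $\rho$ and $\eta\kappa$. The argument of \cite{WX} shows that $\rho\theta_{4.5}=0$ and that
$$\theta_{4.5}\langle\mu+\eta\epsilon,\nu,\eta,2\rangle\subseteq2\pi_{60}.$$
It then uses Lemma 12.6 of that paper, which asserts that $\rho\in\langle\mu,\nu,\eta,2\rangle$, to identify the displayed bracket with $\rho+\eta\kappa$. The following proposition contradicts that lemma.

\begin{prop}
Every element of $\langle\mu,\nu,\eta,2\rangle$ maps to $\eta\kappa\neq0$ in $\pi_{15}\tmf$, while $\rho$ maps to zero. The bracket $\langle\mu+\eta\epsilon,\nu,\eta,2\rangle$ consists of multiples of $\rho$.
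\end{prop}

\begin{proof}
We use these facts from \cite{BR}. The groups $\pi_n\tmf$ vanish for $n=7,11,13$, and $\pi_{15}\tmf=\Z/2$ is generated by $\eta\kappa$. The class $\mu$ maps to $\eta B$, where $B\in\pi_8\tmf$ is detected by $w_1$. In the Adams spectral sequence of $\tmf$, we have $d_2(\alpha)=h_2w_1$ and $h_0h_2\alpha=h_1d_0$.

Since $\sigma$ maps to zero, a shuffle shows that $\rho$ maps into $8\pi_{15}\tmf=0$.

Let $Y=S^0\cup_\nu e^4\cup_\eta e^6$. An element of $\langle\mu,\nu,\eta,2\rangle$ is a composite $\bar\mu f$, where $\bar\mu:\Sigma^9Y\to S^0$ extends $\mu$ and $f\in\pi_6Y$ has degree 2 on the top cell. The class $B$ extends to a map $\bar B:\Sigma^8Y\to\tmf$. In $\tmf$, the maps $\bar\mu$ and $\eta\bar B$ differ by a map that factors through the top cell, and $f$ kills this difference. So $\bar\mu f$ maps to $\bar Bf\eta$.

Since $\langle\eta,2,\eta\rangle=\{\pm2\nu\}$, the class $\bar Bf\eta$ lies in $\langle B,\nu,\pm2\nu\rangle$. This bracket has no indeterminacy. On the $E_3$-page,
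$$\langle w_1,h_2,h_0h_2\rangle=h_0h_2\alpha=h_1d_0,$$
and there are no crossing differentials. By Moss's theorem, the bracket is $\eta\kappa$.

The same argument shows that the image of $\langle\beta,\nu,\eta,2\rangle$ in $\tmf$ is single-valued and additive in $\beta\in\pi_9$. For $\beta=\eta\epsilon$ it is $\eta\kappa$, because $\kappa\in\langle\epsilon,\nu,\eta,2\rangle$. For $\beta=\mu+\eta\epsilon$ it is therefore zero, which proves the last claim.
\end{proof}

\begin{rem}
The proof of \cite[Lemma 12.6]{WX} uses a Massey product $\langle g,Ph_1,h_2\rangle$ on the $E_2$-page. This is not defined: the product $g\cdot Ph_1=h_1d_0^2$ is nonzero there, and is the target of $d_3(r)$ \cite{MT}.

With the corrected bracket, the argument of \cite[Section 12]{WX} gives information only about $\rho\theta_{4.5}$. We have not found a repair. Any proof of $d_5(A')=h_1B_{21}$, combined with Theorem \ref{main}, gives $\pi_{61}=0$. The computation \cite{LWX} is the natural place to look for an independent one, but we have not checked its entry for $A'$.
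\end{rem}

\end{document}
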